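\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[left=22mm,right=22mm,top=22mm,bottom=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist{nosep}
\newcommand{\proofstep}[1]{\par\addvspace{3pt}\noindent\textit{#1}\quad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf1}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title[Vertices of higher-dimensional Birkhoff polytopes]{The number of vertices of the higher-dimensional Birkhoff polytopes, via matrix scaling}
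\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Omega_n^{(d)}$ be the polytope of nonnegative arrays on $[n]^{d+1}$ in which every line sums to one. For fixed $d\ge2$, we prove that it has $(\Theta(n))^{(d+1)n^d}$ vertices. This answers a question of Linial and Luria in every dimension. In particular, the tristochastic polytope has $N^{3+o(1)}$ vertices, where $N$ is the number of Latin squares of order $n$, improving the lower bound $N^{2-o(1)}$. The proof perturbs a Latin hypercube and restores the line sums by matrix scaling on a random set of lines.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and main result}
By Birkhoff's theorem~\cite{Birkhoff}, the vertices of the polytope of doubly stochastic $n\times n$ matrices are the $n!$ permutation matrices. This polytope has an analogue with any number of indices. Call the elements of $[n]^{d+1}$ \emph{cells}, and number their coordinates $0,\ldots,d$. A \emph{line in direction $j$} is a set of $n$ cells obtained by varying coordinate $j$ and fixing the others. The \emph{$d$-dimensional Birkhoff polytope} $\Omega_n^{(d)}$ consists of the nonnegative arrays on $[n]^{d+1}$ whose line sums all equal one. For $d=2$ it is called the \emph{tristochastic polytope}.

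The integral points of $\Omega_n^{(d)}$ are the indicators of \emph{Latin hypercubes}: sets of cells that meet every line exactly once. These are permutations for $d=1$ and Latin squares for $d=2$. For fixed $d$, their number is
\begin{equation}\label{eq:latin}
 N_d(n)=\bigl((1+o(1))\,n/e^d\bigr)^{n^d}.
\end{equation}
The case $d=2$ is classical~\cite[Chapter~17]{vLW}. In general, the upper bound is due to Linial and Luria~\cite{LLperm} and the lower bound to Keevash~\cite{Keevash}.

Every Latin hypercube is a vertex, but for $d\ge2$ there are other vertices; see~\cite{JR,FS} for early work. Write $V_d(n)$ for the total number. A vertex is determined by its support, and the corresponding columns of the constraint matrix are linearly independent. Since there are $(d+1)n^d$ lines,
\begin{equation}\label{eq:upper}
 V_d(n)\le\sum_{s\le(d+1)n^d}\binom{n^{d+1}}{s}
 \le\Bigl(\frac{en}{d+1}\Bigr)^{(d+1)n^d}
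 =N_d(n)^{d+1+o(1)}.
\end{equation}
Linial and Luria~\cite{LL} proved that $V_2(n)\ge N_2(n)^{3/2-o(1)}$, so that Latin squares form a vanishing fraction of the vertices. They left open both the true exponent and the case $d>2$.

\begin{problem}[Linial--Luria~\cite{LL}]\label{prob}
For fixed $d\ge2$, determine the growth of $V_d(n)$.
\end{problem}

The best lower bound known to us is $V_2(n)\ge N_2(n)^{2-o(1)}$, due to Linial, Luria and Trakhtman~\cite{LLT}. The exponent $2$ is a natural barrier. The vertices constructed in~\cite{LL} are half-integral, and a half-integral point has at most $2n^2$ nonzero entries, so there are at most $N_2(n)^{2+o(1)}$ such points. Potapov and Taranenko~\cite{PT} study the opposite regime, with $n$ fixed and $d$ growing.

We solve Problem~\ref{prob} by showing that \eqref{eq:upper} is tight up to the constant in the base.

\begin{theorem}\label{thm:main}
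For every integer $d\ge2$, there are constants $c,K,n_0>0$ such that, for $n\ge n_0$,
\[
 (cn)^{(d+1)n^d}\le V_d(n)\le\Bigl(\frac{en}{d+1}\Bigr)^{(d+1)n^d}.
\]
Moreover, all but an $e^{-n^d}$ fraction of the vertices have at least $(d+1)n^d-Kn^d/\log n$ nonzero entries.
\end{theorem}

Thus $V_d(n)=N_d(n)^{d+1}e^{O(n^d)}$, and a typical vertex has almost the largest support that linear algebra allows. We do not determine the best value of $c$.

\subsection{Perturbing an integral vertex}
We find the vertices among the neighbours of Latin hypercubes in the graph of the polytope. Fix a Latin hypercube $L$, and put a small weight on one cell outside it. Each line through this cell is now overloaded, which we repair by lowering the cell of $L$ on that line. The other $d$ lines through the lowered cell become underloaded. We repair each of them with one new cell, which overloads $d$ further lines, and so on.

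If we only overload lines whose cell of $L$ has not yet been treated, the equations are triangular, and every weight is a fixed multiple of the first. We call such a system a \emph{cascade}. It uses $d$ new cells for each cell of $L$, with about $n$ choices for each, and this accounts for the exponent $d+1$. Linial and Peled~\cite{LP} used a triangular construction in a similar way to count collapsible hypertrees.

A cascade has to end somewhere. We set aside a small set $R\subseteq L$ whose lines collect the final loads, and these loads must then be cancelled exactly. This last step is trivial in a simpler polytope, also considered in~\cite{LL}, which serves as our model. Let $\Sigma_n^{(d)}$ consist of the nonnegative arrays on $[n]^{d+1}$ that sum to one on every \emph{hyperplane} $\{x:x_j=k\}$.

\begin{theorem}[The model case]\label{thm:model}
For every fixed $d\ge2$, the polytope $\Sigma_n^{(d)}$ has $(\Theta(n))^{d(d+1)n}$ vertices.
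\end{theorem}

\subsection{Matrix scaling}
In the model, $R$ is a single cell. For lines we take a random subset of $L$, and cancel the final loads by matrix scaling. The idea comes from Tran~\cite{Tran}, who found the threshold for fractional clique decompositions of random hypergraphs, building on the spectral analysis of Kwok, Lau and Ramachandran~\cite{KLR}. He starts from weights that are correct in expectation on the random support. He then multiplies each weight by the exponential of a sum of potentials, and shows that potentials of small maximum norm make all loads exact.

For $R\subseteq L$, let $S(R)$ be the set of lines that meet $R$, and let $X(R)$ be the set of cells all of whose lines lie in $S(R)$. A \emph{plane of type $\{i,j\}$} is obtained by varying coordinates $i$ and $j$ and fixing the others. Call a function on the lines \emph{balanced} if, in every plane, its sums over the lines in the two directions are equal. The line sums of any array are balanced. Functions on $S(R)$ are extended by zero. Throughout the paper, put
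\[
 \gamma=\frac1{8d^2}.
\]

\begin{theorem}\label{thm:scaling}
Fix $d\ge2$. Let $L$ be a Latin hypercube of order $n$, and let $R$ contain each cell of $L$ independently with probability $\rho\ge n^{-\gamma}$. With high probability, the following holds for every balanced $b\in\R^{S(R)}$ with $\|b-\one\|_\infty\le n^{-1/3}$. There is $u\in\R^{S(R)}$ with $\|u\|_\infty\le n^{-1/4}$ such that the weights
\[
 \phi(x)=\frac1{n\rho^d}\exp\Bigl(\sum_{\ell\ni x}u_\ell\Bigr),
 \qquad x\in X(R),
\]
have sum $b_\ell$ on every line $\ell\in S(R)$.
\end{theorem}

This does not follow from the inheritance theorem of~\cite{Tran}. There the constraints are retained independently and the Hessian is assumed to be positive definite. Here the lines are retained in groups, every plane gives a kernel vector, and we need all nearby loads at once. We remove the kernel with an identity in the style of Garland~\cite{Garland}, and then bound the inverse by Tran's induction over stars. As $\rho$ is well above the logarithmic scale, a fixed-point argument can replace his concentration and continuation steps.

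\subsection{Neighbours of a Latin hypercube}
Cascades and scaling together determine the degree of every integral vertex, to the same precision as Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:neighbours}
For every $d\ge2$, there is $c>0$ such that the following holds for large $n$. Every Latin hypercube $L$ has at most $(en/d)^{dn^d}$ neighbours in $\Omega_n^{(d)}$. At least $(cn)^{dn^d}$ of its neighbours vanish on only $O(n^{d-\gamma})$ cells of $L$ and have at least $(d+1)n^d-O(n^{d-\gamma})$ nonzero entries.
\end{theorem}

Theorem~\ref{thm:main} follows by double counting. This is the only step of the proof that uses \eqref{eq:latin}.

\medskip
\noindent\textbf{Proof outline and organization.}
Section~\ref{sec:model} turns cascades into vertices and proves the model theorem. Section~\ref{sec:reduction} reduces Theorems~\ref{thm:main} and~\ref{thm:neighbours} to the existence of many cascades. Section~\ref{sec:scaling} proves Theorem~\ref{thm:scaling}. Section~\ref{sec:layers} constructs the cascades from a random partition of $L$ into layers.

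\subsection*{Notation}
The integer $d\ge2$ is fixed and $n$ is large. The positive constants $c,C$ and all implied constants depend only on $d$. Directions are read modulo $d+1$. An event holds \emph{with high probability} if its probability tends to one, uniformly in $L$ and $\rho$. Logarithms without a base are natural. For a matrix $B$, we write $\|B\|$ for its operator norm. By the Schur test, $\|B\|^2$ is at most the product of the largest absolute row sum and the largest absolute column sum.

We use three tail bounds.
\begin{itemize}[leftmargin=2em]
\item Chernoff~\cite{JLR}: if $Z$ is binomial and $0<\delta\le1$, then $\PP(|Z-\E Z|\ge\delta\E Z)\le2e^{-\delta^2\E Z/3}$.
\item Bounded differences~\cite{McD}: if $Z$ is a function of $m$ independent inputs, each of which can change it by at most $h$, then $\PP(|Z-\E Z|\ge s)\le2e^{-2s^2/(mh^2)}$.
\item Matrix Bernstein~\cite[Theorem~1.6]{Tropp}: if $M$ is a square matrix of order at most $n$ with independent mean-zero entries in $[-1,1]$, then $\PP(\|M\|\ge s)\le2n\,e^{-s^2/(2n+2s/3)}$.
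\end{itemize}

\section{Cascades and the model case}\label{sec:model}
We use a setting that covers both polytopes. We are given a finite set of cells and a family of subsets called \emph{constraints}, with every cell in exactly $d+1$ constraints. Let $A$ be the constraint--cell incidence matrix, and put $P=\{v\ge0:Av=\one\}$.

Let $L$ be a set of cells meeting every constraint exactly once, so that its indicator $\one_L$ is a vertex of $P$. The \emph{owner} of a constraint is the cell of $L$ in it. For $R\subseteq L$, let $S(R)$ be the set of constraints owned by $R$, and let $X(R)$ be the set of cells all of whose constraints lie in $S(R)$.

Call $R$ \emph{absorbing} if every $y\in\im A$ supported on $S(R)$ can be written as $y=Aw$, where $w$ is supported on $X(R)$ and is nonnegative outside $L$.

\subsection{From cascades to vertices}
A \emph{cascade} for $(L,R)$ consists of the following data.
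\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item A linear order on $L\setminus R$.
\item For each $a\in L\setminus R$, a choice of one constraint through $a$ as its \emph{inlet}. The other $d$ constraints through $a$ are its \emph{outlets}.
\item For each outlet $\ell$ of each $a$, a cell $x_\ell\in\ell$. Each of the other $d$ constraints through $x_\ell$ must lie in $S(R)$ or be the inlet of a cell later than $a$.
\item A \emph{source} cell $x_*$. It must lie in at least one inlet and in no outlet.
\end{enumerate}
The cell $x_\ell$ lies in exactly one outlet. Hence the cells $x_\ell$ and $x_*$ are pairwise distinct. None of them lies in $X(R)$, and none lies in $L$, because every cell of $L\setminus R$ lies in $d\ge2$ outlets.

For $a\in L\setminus R$ with inlet $e$, define an integer $m(a)\ge0$ by
\begin{equation}\label{eq:level}
 m(a)=\one[x_*\in e]+\sum_{\ell:\,x_\ell\in e}m(\text{owner of }\ell),
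\end{equation}
where $\ell$ ranges over outlets. By (C3), the right side involves only cells earlier than $a$. We say that $a$ is \emph{reached} if $m(a)>0$. Thus $a$ is reached if its inlet contains the source, or contains $x_\ell$ for an outlet $\ell$ of a reached cell.

\begin{lemma}\label{lem:cascade}
Suppose that $R$ is absorbing. For every cascade, $\one_L$ has a neighbour $v$ in $P$ such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=3em]
\item $(\supp v)\cap(\ell\setminus L)=\{x_\ell\}$ for every outlet $\ell$ of a reached cell;
\item $v$ vanishes on at most $2|R|$ cells of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal E$ consist of $L$, $X(R)$, the source, and the cells $x_\ell$. The points of $P$ supported on $\mathcal E$ form a face $P_{\mathcal E}$ containing $\one_L$.

\proofstep{Step 1: Solve the triangular system.}
Define $z$ by $z_{x_*}=1$, $z_a=-m(a)$ for $a\in L\setminus R$, and $z_{x_\ell}=m(a)$ for each outlet $\ell$ of $a$. All other entries are zero.

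The only cells of $\mathcal E$ in an outlet $\ell$ of $a$ are $a$ and $x_\ell$. The only cells of $\mathcal E$ in the inlet of $a$ are $a$ and those appearing in \eqref{eq:level}. Therefore $Az$ vanishes on all inlets and outlets. By induction along the order, the same description shows that every $v\in P_{\mathcal E}$ satisfies
\begin{equation}\label{eq:rigid}
 v=\one_L+v_{x_*}z\qquad\text{outside }X(R).
\end{equation}

\proofstep{Step 2: Find an edge.}
The vector $-Az$ lies in $\im A$ and is supported on $S(R)$. Write it as $Aw$, as in the definition of an absorbing set. For small $\varepsilon>0$, the point $\one_L+\varepsilon(z+w)$ lies in $P_{\mathcal E}$ and is positive at $x_*$. So the coordinate $x_*$ is not maximized over $P_{\mathcal E}$ at the vertex $\one_L$, and it must increase along some edge of $P_{\mathcal E}$ at that vertex. Let $v$ be the other end of this edge. Then $v_{x_*}>0$, and \eqref{eq:rigid} gives (i).

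\proofstep{Step 3: Count the vanishing cells.}
Let $Z=\{a\in L\setminus R:v_a=0\}$. If $\ell$ is an outlet of a cell of $Z$, then $v_{x_\ell}=1$. No two cells of weight one share a constraint. These $d|Z|$ cells therefore lie in $d^2|Z|$ distinct constraints that are not outlets. Each such constraint is in $S(R)$ or is an inlet. In the second case its owner has weight zero, and so belongs to $Z$. Hence
\[
 d^2|Z|\le|Z|+(d+1)|R|.
\]
As $d\ge2$, this gives $|Z|\le|R|/(d-1)\le|R|$, which proves (ii).
\end{proof}

Step~3 has no analogue for $d=1$, where moving along an edge removes a whole cycle of the permutation. For $d\ge2$, it shows that a neighbour nearly determines the integral vertex it came from.

\begin{lemma}\label{lem:double}
Suppose that there are $s$ constraints and $M$ cells. Suppose also that $P$ has $N$ integral vertices $\one_L$, each having at least $D$ neighbours that vanish on at most $k$ cells of $L$. Then $P$ has at least $ND\,2^{-s}(M+1)^{-k}$ vertices.
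\end{lemma}

\begin{proof}
There are at least $ND$ such pairs $(L,v)$. A vertex $v$ has at most $s$ nonzero entries. Given $v$, the set $L$ is determined by a subset of $\supp v$ and at most $k$ further cells.
\end{proof}

\subsection{Proof of the model theorem}
\begin{proof}[Proof of Theorem~\ref{thm:model}]
The constraints are the $(d+1)n$ hyperplanes. Counting supports as in \eqref{eq:upper} gives the upper bound $(en^d/(d+1))^{(d+1)n}$.

There are $(n!)^d$ integral vertices. Fix one of them, $\one_L$, and let $R=\{r\}$ for some $r\in L$. A vector in $\im A$ has the same total in each direction. If it is supported on $S(R)$, it is therefore a multiple of the column of $r$. Thus $R$ is absorbing.

Choose any order $a_1,\ldots,a_{n-1}$ of $L\setminus R$, and let the inlet of $a_t$ be its hyperplane in direction $t$. In each direction, at least $(n-t)/(d+1)$ hyperplanes are owned by $r$ or are inlets of cells after $a_t$. A cell is specified by one hyperplane in each direction, so the $d$ outlets of $a_t$ require $d^2$ choices of such hyperplanes.

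We prescribe one of these choices for each $t\le n-2$: the cell assigned to the outlet of $a_t$ in direction $t+2$ must lie in the inlet of $a_{t+1}$. This is possible because the directions $t,t+1,t+2$ are distinct. Take as the source the cell in the inlet of $a_1$ whose other hyperplanes are owned by $r$. Every $a_t$ is then reached, and the number of cascades is at least
\[
 (n-1)!\prod_{t=1}^{n-1}\Bigl(\frac{n-t}{d+1}\Bigr)^{d^2-1}\ge(cn)^{d^2n}.
\]

By Lemma~\ref{lem:cascade}(i), the resulting neighbour and the cell $a_1$ determine the cells assigned to the outlets of $a_1$. These determine $a_2$, and inductively the whole cascade. So each neighbour arises at most $n$ times. Lemma~\ref{lem:double}, with $k=2$, now gives at least $(cn)^{d(d+1)n}$ vertices after decreasing $c$.
\end{proof}

\section{From the model to line sums}\label{sec:reduction}
From now on the constraints are the lines, and $L$ is a Latin hypercube. The construction in the model is replaced by the following statement, proved in Section~\ref{sec:layers}.

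\begin{proposition}[Many cascades]\label{prop:many}
For every Latin hypercube $L$ of large order $n$, there are an absorbing set $R\subseteq L$ with $|R|\le4n^{d-\gamma}$ and a family of at least $(cn)^{dn^d}$ cascades for $(L,R)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=3em]
\item Each cascade reaches all but $O(n^{d-\gamma})$ cells of $L$.
\item For any two of the cascades, some line is an outlet of a reached cell in both, and is assigned different cells by the two.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:neighbours}]
Apply Lemma~\ref{lem:cascade} to each cascade in Proposition~\ref{prop:many}. By (b) and (i), the resulting neighbours are distinct. Each vanishes on at most $2|R|$ cells of $L$, and is positive on $d$ cells outside $L$ for every reached cell. Together with (a), this proves the second assertion.

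For the first, consider the midpoint of an edge at $\one_L$. Its support contains $L$ and determines the edge. The columns of $A$ on this support have a one-dimensional kernel. Since the rows of $A$ are dependent, the support has at most $\operatorname{rank}A+1\le(d+1)n^d$ cells. At most $dn^d$ of them lie outside $L$, and these can be chosen in at most $(en/d)^{dn^d}$ ways.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is \eqref{eq:upper}. By Lemma~\ref{lem:double} and Theorem~\ref{thm:neighbours},
\[
 V_d(n)\ge N_d(n)\,(cn)^{dn^d}\,2^{-(d+1)n^d}\,e^{-O(n^{d-\gamma}\log n)}.
\]
The lower bound follows from \eqref{eq:latin} after decreasing $c$.

Put $s=\lfloor(d+1-K/\log n)n^d\rfloor$, which is at least $n^d$ for large $n$. The number of vertices with at most $s$ nonzero entries is at most
\[
 (en^{d+1}/s)^s\le(en)^s\le(en)^{(d+1)n^d}e^{-Kn^d}.
\]
Taking $K=1+(d+1)\log(e/c)$ proves the last assertion.
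\end{proof}

Both remaining sections label the cells of $L$ independently. Lines with the same owner then have dependent labels. The next lemma shows that this dependence is absent where we need independence.

\begin{lemma}\label{lem:owners}
The $d+1$ lines through a cell outside $L$ have distinct owners. Moreover, let $F$ be a line or a plane. The lines that pass through a cell of $F\setminus L$ and are not contained in $F$ have pairwise distinct owners, all outside $F$.
\end{lemma}

\begin{proof}
If $x\notin L$, the owner of the line through $x$ in direction $j$ differs from $x$ in coordinate $j$ and in no other. This proves the first assertion. If $x\in F$ and the line is not contained in $F$, then coordinate $j$ is constant on $F$. So the owner lies outside $F$, and it determines both $j$ and $x$.
\end{proof}

\section{Scaling on a random set of lines}\label{sec:scaling}
In this section we prove Theorem~\ref{thm:scaling}. Write $S=S(R)$ and $X=X(R)$, and put $\mu=n\rho^d$. Then $\mu\ge n^{15/16}$. Let $A_X$ be the submatrix of $A$ with rows $S$ and columns $X$. The line sums of the scaled weights, and their derivative at zero, are
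\[
 \Psi(u)=\mu^{-1}A_X\exp(A_X^{\T}u),
 \qquad H=\mu^{-1}A_XA_X^{\T},
\]
where the exponential acts coordinatewise. We must solve $\Psi(u)=b$.

\subsection{Random loads and the spectral gap}
Let $\Pi$ be a plane. For $a,a'\in R\cap\Pi$, the line through $a$ in the first direction of $\Pi$ meets the line through $a'$ in the second direction in a single cell $x$. Let $M_\Pi$ be the matrix whose $(a,a')$ entry is $\one[x\in X]-\rho^{d-1}$.

\begin{lemma}\label{lem:raw}
With high probability, every line of $S$ contains $(1\pm n^{-1/3})\mu$ cells of $X$, and every plane $\Pi$ satisfies $|R\cap\Pi|\le2\rho n$ and $\|M_\Pi\|\le n^{2/3}$.
\end{lemma}

\begin{proof}
Condition on the owner of a line lying in $R$. By Lemma~\ref{lem:owners}, the number of cells of $X$ on this line has law $1+\operatorname{Bin}(n-1,\rho^d)$. A plane contains $n$ cells of $L$, so $|R\cap\Pi|$ has law $\operatorname{Bin}(n,\rho)$. Chernoff's inequality applies to both.

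Now condition on $R\cap\Pi$. Distinct pairs $(a,a')$ with $a\ne a'$ give distinct cells of $\Pi\setminus L$. Such a cell lies in $X$ exactly when its $d-1$ lines leaving $\Pi$ are owned by $R$. By Lemma~\ref{lem:owners}, the off-diagonal entries of $M_\Pi$ are independent and have mean zero. The diagonal part has norm at most one, and the matrix Bernstein inequality bounds the rest.

Each failure probability is smaller than every power of $n$, so a union bound completes the proof.
\end{proof}

Fix an outcome of Lemma~\ref{lem:raw}. For a plane $\Pi$, let $p_\Pi,p'_\Pi\in\R^S$ be the indicators of its lines in its two directions. Define
\[
 \Lambda=\frac1{\rho n}\sum_\Pi(p_\Pi-p'_\Pi)(p_\Pi-p'_\Pi)^{\T},
 \qquad \Delta=H+\Lambda.
\]
The kernel of $\Lambda$ is the space of balanced vectors in $\R^S$. It contains every column of $A_X$. The coefficient $1/(\rho n)$ is chosen to cancel the mean of the off-diagonal entries of $H$.

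\begin{lemma}\label{lem:gap}
We have $\Delta\succeq I/2$, and the absolute row sums of $\Delta$ are $O(1)$. An off-diagonal entry of $\Delta$ is zero unless its two lines lie in a common plane, and it is at most $1/\mu$ in absolute value. If $y\in\R^S$ is balanced, then $H\Delta^{-1}y=y$.
\end{lemma}

\begin{proof}
Two distinct lines lie in at most one common plane. They share a cell exactly when they are coplanar and have different directions. Since $\rho^{d-1}/\mu=1/(\rho n)$, expanding $\Lambda$ gives
\begin{equation}\label{eq:garland}
 \Delta=\diag\Bigl(\frac{|\ell\cap X|}{\mu}\Bigr)_{\ell\in S}
 +\frac1{\rho n}\sum_\Pi\bigl(p_\Pi p_\Pi^{\T}+p'_\Pi p_\Pi'^{\T}\bigr)
 +\frac1\mu\sum_\Pi\begin{pmatrix}0&M_\Pi\\M_\Pi^{\T}&0\end{pmatrix},
\end{equation}
where the last summand acts on the lines of $S$ contained in $\Pi$. The first term is at least $(1-n^{-1/3})I$, and the second is positive semidefinite. Distinct planes of the same type contain no common line. The third term therefore has norm at most $\binom{d+1}2n^{2/3}/\mu=o(1)$. This proves the gap.

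The assertions about off-diagonal entries follow from \eqref{eq:garland}, as $\rho n\ge\mu$. By Lemma~\ref{lem:raw}, the absolute row sums of $H$ are at most $2(d+1)$. Those of $\Lambda$ are at most $4d$, because each line lies in $d$ planes.

Finally, let $y$ be balanced and put $u=\Delta^{-1}y$. Then $\Lambda u=y-Hu$ lies in both the image and the kernel of the symmetric matrix $\Lambda$. Hence it is zero.
\end{proof}

\subsection{The inverse in the maximum norm}
The next proof is the subset-star induction of Tran~\cite[Section~4.3]{Tran}, with the dependence on $\rho$ made explicit.

\begin{lemma}\label{lem:inverse}
For every $y\in\R^S$, we have $\|\Delta^{-1}y\|_\infty\le Cn^{1/16}\|y\|_\infty$.
\end{lemma}

\begin{proof}
Let $\Delta u=y$ with $\|y\|_\infty\le1$. Identify a line with the set of $d$ pairs $(j,x_j)$ that record its fixed coordinates. Two distinct lines are coplanar exactly when they share $d-1$ pairs. For a set $\tau$ of $t\le d$ pairs, let $S_\tau$ consist of the lines of $S$ whose pairs include $\tau$. Then $|S_\tau|\le(d+1)n^{d-t}$. Put
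\[
 \beta_t=\max_{|\tau|=t}\|u|_{S_\tau}\|_2 .
\]
The spectral gap gives $\beta_0\le Cn^{d/2}$.

Let $|\tau|=t\ge1$, and let $B$ be the block of $\Delta$ with rows $S_\tau$ and columns $S\setminus S_\tau$. If $B_{ef}\ne0$, then $f$ misses exactly one pair of $\tau$. The line $e$ is obtained from $f$ by adding that pair and deleting another, so there are at most $d$ choices of $e$ for each $f$. Thus $B$ has absolute column sums at most $d/\mu$, and the Schur test gives $\|B\|\le C\mu^{-1/2}$. The nonzero columns of $B$ lie in the union of the $t$ sets $S_{\tau'}$ with $\tau'\subset\tau$ and $|\tau'|=t-1$.

The principal submatrix of $\Delta$ on $S_\tau$ is at least $I/2$. The equations indexed by $S_\tau$ therefore give
\[
 \beta_t\le C\bigl(n^{(d-t)/2}+\mu^{-1/2}\beta_{t-1}\bigr).
\]
Since $\mu=n\rho^d$, induction yields $\beta_t\le C\rho^{-dt/2}n^{(d-t)/2}$. For $t=d$, this reads $\|u\|_\infty\le C\rho^{-d^2/2}\le Cn^{1/16}$.
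\end{proof}

\subsection{Proof of the scaling theorem}
\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Fix an outcome of Lemma~\ref{lem:raw} and a balanced $b$ with $\|b-\one\|_\infty\le n^{-1/3}$. For $u$ in the cube $\|u\|_\infty\le n^{-1/4}$, put
\[
 y(u)=b-\Psi(u)+Hu.
\]
This vector is balanced, because $\Psi(u)$ and $Hu$ lie in $\im A_X$. Lemma~\ref{lem:raw} gives $\|\Psi(0)-\one\|_\infty\le n^{-1/3}$. As $|e^s-1-s|\le s^2$ for $|s|\le1$, it also gives
\[
 \|\Psi(u)-\Psi(0)-Hu\|_\infty\le2(d+1)^2n^{-1/2}.
\]
Hence $\|y(u)\|_\infty\le3n^{-1/3}$. By Lemma~\ref{lem:inverse},
\[
 \|\Delta^{-1}y(u)\|_\infty\le Cn^{-13/48}\le n^{-1/4}.
\]
So $u\mapsto\Delta^{-1}y(u)$ maps the cube continuously into itself, and Brouwer's theorem provides a fixed point. At this point Lemma~\ref{lem:gap} gives $Hu=y(u)$, which says that $\Psi(u)=b$.
\end{proof}

\begin{lemma}\label{lem:absorbing}
Every set $R$ that satisfies the conclusion of Theorem~\ref{thm:scaling} is absorbing.
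\end{lemma}

\begin{proof}
Let $y\in\im A$ be supported on $S(R)$. For small $\varepsilon>0$, the vector $b=A\one_R+\varepsilon y$ is balanced and is within $n^{-1/3}$ of one on $S(R)$. Let $\phi$ be the corresponding weights, extended by zero. Then $w=(\phi-\one_R)/\varepsilon$ is supported on $X(R)$, is nonnegative outside $L$, and satisfies $Aw=y$.
\end{proof}

\section{Random layers and the number of cascades}\label{sec:layers}
It remains to prove Proposition~\ref{prop:many}. We divide $L$ into layers of geometrically decreasing size. Each layer sends its loads to later layers, so most outlets have a linear number of choices. Within a layer, we reach almost every cell by following long paths in parallel planes.

\subsection{The layers}
Put $T=\lfloor\gamma\log_2n\rfloor$ and $\rho=2^{-T}$, so that $n^{-\gamma}\le\rho<2n^{-\gamma}$. Independently for each cell of $L$, place it in the \emph{layer} $L_t$ with probability $2^{-t}$ for $1\le t\le T$, and in $R$ with the remaining probability $\rho$. The inlet of a cell of $L_t$ is its line in direction $t$.

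Call a line \emph{$t$-open} if it is owned by $R$ or is the inlet of a cell of $L_s$ for some $s>t$. Let $q_{t,j}$ be the probability that a given line in direction $j$ is $t$-open. One of $t+1,\ldots,t+d+1$ is congruent to $j$. Either it indexes a layer, or $\rho>2^{-t-d-1}$. In both cases
\begin{equation}\label{eq:alpha}
 q_{t,j}\ge\alpha_t:=2^{-t-d-1}.
\end{equation}
Since $(d+1)\gamma\le3/32$, we have $\alpha_t^{d+1}\ge n^{-1/10}$ for all $t\le T$ when $n$ is large.

A \emph{$t$-plane} is a plane of type $\{t,t+1\}$. Let $\Pi$ be a $t$-plane. For distinct $a,a'\in L_t\cap\Pi$, let $x(a,a')$ be the cell where the outlet of $a$ in direction $t+1$ meets the inlet of $a'$. Define a loopless digraph $D_{t,\Pi}$ on $L_t\cap\Pi$ by including the arc $a\to a'$ when the $d-1$ lines through $x(a,a')$ that leave $\Pi$ are all $t$-open. Put
\[
 q_t=\prod_{j\ne t,t+1}q_{t,j}\ge\alpha_t^{d-1}.
\]
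Two $t$-planes are \emph{adjacent} if they differ in exactly one of their $d-1$ fixed coordinates.

\begin{lemma}\label{lem:layers}
With high probability, $R$ is absorbing, $|R|\le2\rho n^d$, and the following hold for all $1\le t\le T$.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em,itemsep=3pt]
\item Every plane contains between $2^{-t-1}n$ and $2^{-t+1}n$ cells of $L_t$.
\item Every line contains at least $\alpha_t^dn/2$ cells outside $L$ whose other $d$ lines are $t$-open. If $t<T$ and the line has direction $t+2$, then one of these cells lies on the inlet of a cell of $L_{t+1}$.
\item For every $t$-plane $\Pi$, each vertex of $D_{t,\Pi}$ has at least $q_t|L_t\cap\Pi|/2$ out-neighbours. For each $W\subseteq L_t\cap\Pi$ with $|W|\ge n^{2/3}$, at most $n^{1/3}$ vertices have fewer than $q_t|W|/2$ out-neighbours in $W$.
\item Let $\Pi,\Pi'$ be adjacent $t$-planes, differing in coordinate $h$. At least $n^{2/3}$ cells $a\in L_t\cap\Pi$ have the following property. The outlet of $a$ in direction $h$ meets $\Pi'$ in a cell that lies on the inlet of a cell of $L_t\cap\Pi'$ and whose remaining $d-1$ lines are $t$-open.
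\end{enumerate}
\end{lemma}

\begin{proof}
Theorem~\ref{thm:scaling} and Lemma~\ref{lem:absorbing} show that $R$ is absorbing with high probability. The other assertions concern polynomially many choices of lines, planes and $t$. We show that each choice fails with probability smaller than every power of $n$.

\proofstep{Step 1: Sizes and single lines.}
The sizes of $R$ and of $L_t\cap\Pi$ are binomial. By Lemma~\ref{lem:owners} and \eqref{eq:alpha}, the number of cells in the first part of (P2) is binomial with mean at least $(n-1)\alpha_t^d$. The same holds for the second part, where we require the line in direction $t+1$ to be owned by $L_{t+1}$. All these means are at least $n^{9/10}/2$, so Chernoff's inequality applies.

\proofstep{Step 2: The digraphs.}
Condition on the layers of the cells of $L\cap\Pi$, assuming that they satisfy (P1). By Lemma~\ref{lem:owners}, the arcs of $D_{t,\Pi}$ appear independently with probability $q_t\ge n^{-1/10}$.

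Fix $W$ of size $w\ge n^{2/3}$. A given vertex has fewer than $q_tw/2$ out-neighbours in $W$ with probability at most $e^{-q_tw/20}$. Taking $W=L_t\cap\Pi$ proves the first part of (P3). These events are independent for different vertices. With $k=\lceil n^{1/3}\rceil$, the second part therefore fails with probability at most
\[
 \sum_{w\ge n^{2/3}}n^{w+k}e^{-q_twk/20}
 \le\sum_{w\ge n^{2/3}}e^{-w}.
\]

\proofstep{Step 3: Adjacent planes.}
For $a\in L\cap\Pi$, let $x_a$ be the cell of $\Pi'$ on the line through $a$ in direction $h$. This cell is outside $L$, so its lines have distinct owners. Hence $a$ lies in $L_t$ and has the property in (P4) with probability at least $2^{-2t}\alpha_t^{d-1}\ge n^{-1/10}$. The expected number of such cells is at least $n^{9/10}$.

The $n$ cells $x_a$ differ pairwise in both free coordinates of $\Pi'$, so no two share a line. The count thus depends on the layers of at most $(d+1)n$ owners, each of which affects at most $d+1$ of its terms. The bounded differences inequality gives failure probability at most $2e^{-cn^{4/5}}$.
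\end{proof}

\subsection{Long paths}
Fix an outcome of Lemma~\ref{lem:layers}. For a $t$-plane $\Pi$, put $k_{t,\Pi}=|L_t\cap\Pi|-\lceil n^{2/3}\rceil$. By (P1), this is at least $2^{-t}n/4$.

\begin{lemma}\label{lem:paths}
From every vertex of $D_{t,\Pi}$ there are at least $(\alpha_t^dn/50)^{k_{t,\Pi}}$ directed paths with $k_{t,\Pi}$ arcs. Each of them misses fewer than $n^{2/3}$ vertices.
\end{lemma}

\begin{proof}
Build the path one arc at a time, and let $W$ be the set of unvisited vertices. We maintain that the current endpoint has at least $q_t|W|/2$ out-neighbours in $W$. This holds at the start by the first part of (P3).

While $|W|\ge n^{2/3}$, move to an out-neighbour in $W$ that itself has at least $q_t|W|/2$ out-neighbours in $W$. This preserves the invariant, since there are no loops. By the second part of (P3), the number of choices is at least
\[
 q_t|W|/2-n^{1/3}\ge q_t|W|/4.
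\]
There are $k=k_{t,\Pi}$ steps, and $|W|$ takes $k$ distinct positive values in them. The number of paths is therefore at least
\[
 \Bigl(\frac{q_t}4\Bigr)^kk!\ge\Bigl(\frac{q_tk}{4e}\Bigr)^k
 \ge\Bigl(\frac{\alpha_t^dn}{50}\Bigr)^k.
\]
At the end, $|W|=\lceil n^{2/3}\rceil-1$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Proposition~\ref{prop:many}]
Use the layers, the inlets and the set $R$ fixed above. Then $R$ is absorbing and $|R|\le4n^{d-\gamma}$.

\proofstep{Step 1: Construct the cascades.}
Fix a cell of $L_1$ as the \emph{entry} of the first layer. By (P2), its inlet contains a cell whose other lines are $1$-open. Take such a cell as the source.

We treat the layers in increasing order. Suppose that the entry of $L_t$ is known. The adjacency graph on the $t$-planes is the Hamming graph on $[n]^{d-1}$, which has a Hamilton path from every vertex. List the $t$-planes along such a path, starting with the plane that contains the entry. We treat them in this order, and each will have an entry by the time it is treated. In a plane $\Pi$, do the following.
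\begin{enumerate}[label=(\arabic*),leftmargin=3em,itemsep=3pt]
\item Choose a path from the entry as in Lemma~\ref{lem:paths}, and call its vertices \emph{visited}. For each arc $a\to a'$, assign $x(a,a')$ to the outlet of $a$ in direction $t+1$.
\item If $\Pi$ is followed by a plane $\Pi'$, then one of the cells $a$ in (P4) is visited. Assign the cell described in (P4) to the outlet of $a$ in direction $h$. It lies on the inlet of a cell of $L_t\cap\Pi'$, which becomes the entry of $\Pi'$. If $\Pi$ is the last plane and $t<T$, apply the second part of (P2) to the outlet in direction $t+2$ of the entry of $\Pi$. Assign the resulting cell to this outlet; it provides the entry of $L_{t+1}$. In both cases the direction is not $t+1$, so the outlet was not used in (1).
\item To every remaining outlet of a visited cell, assign any cell whose other lines are $t$-open.
\item Do the same for the outlets of the unvisited cells of $L_t\cap\Pi$.
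\end{enumerate}
The orders of the planes, and the choices in (2) and (4), are made by a fixed rule. Only the choices in (1) and (3) are free.

Order $L\setminus R$ by layer and then by plane. Within a plane, put the visited cells first, in the order of the path. Apart from its outlet, every line through an assigned cell is either $t$-open or the inlet of a later cell of $L_t$. Hence (C3) holds, and we have a cascade. By induction along the order, every visited cell is reached.

\proofstep{Step 2: Verify \textup{(a)} and \textup{(b)}.}
There are $n^{d-1}$ planes for each layer, so
\begin{equation}\label{eq:visited}
 \sum_{t,\Pi}k_{t,\Pi}= n^d-|R|-Tn^{d-1}\lceil n^{2/3}\rceil
 =n^d-O(n^{d-\gamma}).
\end{equation}
This proves (a). Two different runs of the construction have a first free choice at which they differ. This choice concerns the same outlet of the same visited cell in both runs, and the runs assign different cells to it. This proves (b).

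\proofstep{Step 3: Count the runs.}
Consider a plane with $k=k_{t,\Pi}$. Its $k+1$ visited cells have $d(k+1)$ outlets. Of these, $k$ are used in (1) and at most one in (2), leaving at least $(d-1)k$ for (3). By Lemma~\ref{lem:paths} and (P2), the plane offers at least $(\alpha_t^dn/50)^{dk}$ choices, whatever happened earlier. The logarithm of the number of runs is therefore at least
\[
 d\sum_{t,\Pi}k_{t,\Pi}\log\frac{\alpha_t^dn}{50}
 \ge d\log n\sum_{t,\Pi}k_{t,\Pi}-C\sum_{t=1}^Tt\,|L_t|.
\]
By (P1), we have $\sum_tt|L_t|\le2n^d\sum_{t\ge1}t2^{-t}=4n^d$. Together with \eqref{eq:visited}, this bounds the right side below by $dn^d\log n-O(n^d)$. There are thus at least $(cn)^{dn^d}$ cascades.
\end{proof}

\end{document}
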